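\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}

\title{Biased colorings with unbounded surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $t$ red points pierce every line spanned by $n$
noncollinear blue points in the real plane. The best known examples
for this problem of Motzkin and Gr\"unbaum have $n-t\le6$, and it has
been open whether $n-t$ is bounded. We prove that it is unbounded, even
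for rational points. The construction consists of $k$ centers, a set
of directions, and an equally large set of points that every center
sees in exactly those directions. We find it by iterative absorption,
alternating a random matching step with an arithmetic step that lowers
the heights of the unfinished directions.
\end{abstract}

\section{Introduction}

A finite set in the real plane, partitioned into a blue set $B$ and a
red set $R$, has a \emph{biased coloring} if $B$ is noncollinear and
each line through two blue points passes through a red point. Put
$n=|B|$ and $t=|R|$, and call $n-t$ the \emph{surplus}. Can the surplus
be arbitrarily large?

The study of biased colorings goes back to
Motzkin~\cite{Motzkin1951,Motzkin1967},
Gr\"unbaum~\cite{Grunbaum1975}, and Erd\H{o}s and
Purdy~\cite{ErdosPurdy}. The upper bound on $n$ has been improved
several times. Motzkin's bound was quadratic in $t$, and the theorems
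of Beck~\cite{Beck} and of Szemer\'edi and Trotter~\cite{ST} made it
linear. Pinchasi~\cite{Pinchasi} obtained $n\le3t+1$.
Lund~\cite{Lund} recently proved $n\le(8-4\sqrt2)t-3$. His bound also
holds in the complex plane, where he uses roots of unity to construct
examples with $n=2t-3$.

Much less is known about real constructions. The surplus is at most one
if no three blue points are collinear, since a blue point then lies on
$n-1$ blue-spanned lines. By Ungar's theorem~\cite{Ungar}, it is also
at most one if the red points are collinear.
Gr\"unbaum~\cite{Grunbaum1975,Grunbaum1999} found an infinite family
with surplus four and one example with surplus six, and these remain
the best real examples reported in~\cite{Lund}. Whether the surplus is
bounded is recorded as an open question by Pach and
Pinchasi~\cite{PachPinchasi}. We show that it is not.

\begin{theorem}\label{thm:main}
For every integer $s$ there is a finite subset of $\Q^2$ with a biased
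coloring of surplus at least $s$.
\end{theorem}

In the notation of~\cite{Lund}, this gives
$\limsup_{t\to\infty}\bigl(b_2^{\R}(t)-t\bigr)=\infty$. The proof uses
compactness and gives no useful rate. It does not decide whether
$n\le(1+o(1))t$ in the real plane.

Most of our blue points lie on one line, and we spend exactly one red
point on each of them. The following theorem says that any fixed number
of further blue points can then be had at no cost. A \emph{direction}
is a point of $\mathbb P^1(\Q)$, and $[a]$ is the direction of a
nonzero vector $a\in\Q^2$.

\begin{theorem}\label{thm:design}
Let $k\ge4$, and let $c_1,\ldots,c_k\in\Z^2$ be distinct points of a
circle centered at the origin, no two of whose connecting lines are
parallel. There are a finite set $A$ of directions and a finite set
$R\subseteq\Q^2$ outside the circle such that
\begin{enumerate}[label=(\roman*),itemsep=2pt,topsep=4pt]
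\item for every $i$, the map $z\mapsto[z-c_i]$ is a bijection from $R$
to $A$;
\item every line $c_ic_j$ meets $R$.
\end{enumerate}
\end{theorem}

Such centers exist for every $k$: choose rational points of the unit
circle one at a time, avoiding finitely many positions at each step,
and clear denominators. To deduce Theorem~\ref{thm:main}, regard $A$ as
a subset of the line at infinity. Color $A$ and the centers blue, and
color $R$ and one further point at infinity red. This coloring is
biased, with $n=|A|+k$ and $t=|A|+1$. A rational projective
transformation moves it into $\Q^2$.

\subsection*{Proof sketch.}
Theorem~\ref{thm:design} is an exact covering problem. Each point
covers $k$ pairs consisting of a center and a direction, and a
direction that is used once must be used at all $k$ centers. We show
that a partial solution can be extended until all its unfinished
directions have bounded height. Only finitely many remainders are then
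possible, and we set aside an absorber for each one in advance.

The extension alternates two steps. The first uses congruences to
divide the heights of the unfinished directions by about $2^N$, while
multiplying their weighted number by $O(N)$. The second halves this
weighted number, while multiplying the heights by a constant. It rounds
a fractional solution obtained from the Hahn--Banach theorem. For large
$N$, one step of the first kind followed by $O(\log N)$ steps of the
second kind reduces both quantities.

The absorbing method is due to R\"odl, Ruci\'nski, and
Szemer\'edi~\cite{RRS}, and our outline follows the iterative
absorption used for block designs by Glock, K\"uhn, Lo, and
Osthus~\cite{GKLO}. Our absorbers adapt the splitting and elimination
procedure of Keevash~\cite{Keevash}. They are built from cubes, which
are standard switching configurations in discrete tomography; see
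Dulio, Gardner, and Peri~\cite{DGP} for X-rays from point sources.

\section{Absorbers}\label{sec:absorbers}

Fix the centers, and let $\varrho_0$ be the radius of their circle. A
\emph{chord} is one of the projective lines $c_ic_j$. Put
$c_{ij}=c_i-c_j$ and $\beta_i=(c_i,1)$. For $i<j$, the \emph{$ij$-row}
of a vector $a$ is $x_{ij}(a)=x_{ji}(a)=\det(a,c_{ij})$. A direction is
\emph{regular} if it is parallel to no chord. Its \emph{norm} is the
length of a primitive integer vector representing it.

We write points in homogeneous coordinates $r=(z,r_0)$, and put
\[
    \Omega=\{(z,r_0)\in\R^2\times\R:|z|>\varrho_0|r_0|\},
    \qquad \pi_ir=z-r_0c_i.
\]
Thus $\Omega$ represents the exterior of the circle together with the
line at infinity. The kernel of $\pi_i$ is spanned by $\beta_i$, and
\begin{equation}\label{eq:rows}
    \pi_jr=\pi_ir+r_0c_{ij},\qquad x_{ij}(\pi_ir)=x_{ij}(\pi_jr).
\end{equation}

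A \emph{flag} is a pair $(i,\alpha)$ consisting of a \emph{role}
$i\in[k]$ and a direction $\alpha$. A rational point $r\in\Omega$
\emph{covers} the $k$ flags $(i,[\pi_ir])$, and $\partial r$ denotes
their formal sum. In particular a direction $\alpha$, viewed as a point
at infinity, covers all flags $(i,\alpha)$. We extend $\partial$
additively, and identify a set of flags with its sum.

A \emph{packing} is a finite set $Q\subseteq\Q^2$ outside the circle
that covers no flag twice. Let $A(Q)$ be the set of directions in the
flags it covers, and call $Q$ \emph{regular} if these are all regular.
The \emph{leave} of $Q$ is the set of uncovered flags with direction in
$A(Q)$, namely $\partial A(Q)-\partial Q$. We seek a packing with empty
leave that meets every chord. Most of the paper is devoted to the
following statement.

\begin{proposition}\label{prop:descent}
For every $L$ there is $H_0$ with the following property. Let $Q$ be a
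regular packing with $|A(Q)|=k|Q|$, and let $Z$ be a finite set of
directions disjoint from $A(Q)$. Suppose that, for every $Y$, at most
$L+\sqrt Y$ members of $A(Q)\cup Z$ have norm at most $Y$. Then $Q$ is
contained in a regular packing $Q'$ such that
$A(Q')\cap Z=\varnothing$ and every direction in the leave of $Q'$ has
norm at most $H_0$.
\end{proposition}

Let $\cL$ be the group generated by the sums $\partial r$, where
$r\in\Omega$ is rational and lies on no chord. Points at infinity are
allowed, so the leave of a regular packing belongs to $\cL$. Since
$\pi_i\beta_i=0$, the vertices of a cube contained in $\Omega$ satisfy
\begin{equation}\label{eq:cube}
    \sum_{J\subseteq[k]}(-1)^{|J|}\,
    \partial\Bigl(r+\sum_{j\in J}\tau_j\beta_j\Bigr)=0.
\end{equation}

\begin{lemma}\label{lem:absorber}
Let $D\in\cL$ be a finite set of flags, and let $Z$ be a finite set of
directions. There are packings $Q^+,Q^-$ with
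$\partial Q^+=\partial Q^-+D$ such that $Q^-$ is regular,
$|A(Q^-)|=k|Q^-|$, and $A(Q^-)\cap Z=\varnothing$. The size of $Q^-$
can be chosen to depend only on $D$.
\end{lemma}

\begin{proof}
Write $D=\sum_e\pm\partial r_e$ with each $r_e\in\Omega$ on no chord.
Call the flags of these points \emph{old}. We modify this expression
twice, using small independent parameters.

First use~\eqref{eq:cube} to replace each $r_e$ by the other vertices
of a cube based at $r_e$. The old flag of $r_e$ in role $i$ passes,
with the same sign, to the neighbor $r_e+\tau_{e,i}\beta_i$. Every
other flag is \emph{new}, and formally occurs once with each sign.

Next, for each old flag, pair the positive and negative neighbors that
carry it. One positive neighbor remains unpaired if the flag belongs to
$D$, and none remains otherwise. Let $r',r''$ be a pair carrying a flag
of role $i$. Rescale $r''$ so that $\pi_ir'=\pi_ir''$. Then $r''-r'$ is
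a multiple of $\beta_i$, so $r'r''$ is an edge of a cube whose other
edges are $\sigma_j\beta_j$, $j\ne i$, with new parameters $\sigma_j$.
Use~\eqref{eq:cube} to replace $\partial r'-\partial r''$ by the other
vertices. For $j\ne i$, the role-$j$ flags of $r'$ and $r''$ pass to
$r'+\sigma_j\beta_j$ and $r''+\sigma_j\beta_j$, with their signs. The
remaining flags are new and occur once with each sign.

Let $Q^+$ and $Q^-$ consist of the positive and negative terms. Then
$Q^-$ covers each new flag once, and $Q^+$ covers the new flags and
$D$. The vector of a new flag of role $l$ is a nonzero multiple of some
$\pi_lr_e$, plus a nonempty sum of parameters times nonzero multiples
of vectors $c_{jl}$. Since $r_e$ lies on no chord, its direction
depends on each parameter that appears. By construction, two different
new flags that involve the same set of parameters are flags of one cube
vertex $r$, in different roles $l,m$. By~\eqref{eq:rows}, their
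determinant is $\pm r_0x_{lm}(\pi_lr)$, which is not identically zero.

Hence, for generic small rational parameters, all terms are affine
points outside the circle, and the new directions are distinct and
avoid any prescribed finite set. We prescribe $Z$, the directions of
$D$, and those of the chords.
\end{proof}

\begin{lemma}\label{lem:chords}
There is a packing $Q_0$ that meets every chord and whose leave belongs
to $\cL$.
\end{lemma}

\begin{proof}
For rational $\kappa>0$ and $i\ne j$, the point $\kappa\beta_i-\beta_j$
lies in $\Omega$. Put $P_{ij}(\kappa)=\partial(\kappa\beta_i-\beta_j)$.
We use only values of $\kappa$ for which this point lies on no second
chord. This excludes finitely many values, and does not exclude
$\kappa=1$. Let $g>0$ be rational.

The points $\lambda\beta_i-\tau\beta_j$, with $\lambda\in\{1,g\}$ and
$\tau\in\{1/\kappa,1/\kappa'\}$, form a face of a cube. If its other
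edges are small and generic, its other vertices lie in $\Omega$ and on
no chord. Thus
\[
    P_{ij}(g\kappa)-P_{ij}(\kappa)
    \equiv P_{ij}(g\kappa')-P_{ij}(\kappa')\pmod{\cL}.
\]
Now fix $i$, take small generic $\tau_j>0$, and consider the cube with
vertices $\lambda\beta_i-\sum_{j\in J}\tau_j\beta_j$, where
$\lambda\in\{1,g\}$ and $i\notin J$. The two vertices with
$J=\varnothing$ are proportional, so they may be omitted
from~\eqref{eq:cube}. The others lie in $\Omega$, because
$c_j\cdot c_i<\varrho_0^2$, and those with $|J|\ge2$ lie on no chord.
Hence $\sum_{j\ne i}\bigl(P_{ij}(g/\tau_j)-P_{ij}(1/\tau_j)\bigr)\in\cL$.
Together, these relations give
\[
    \sum_{j\ne i}\bigl(P_{ij}(g\kappa_j)-P_{ij}(\kappa_j)\bigr)\in\cL
\]
whenever none of the arguments is excluded.

Choose generic positive rationals $\lambda_1,\ldots,\lambda_k$, and let
$Q_0$ consist of the points $\lambda_i\beta_i-\lambda_j\beta_j$ for
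$i<j$. Changing the weights from $1$ to $\lambda_i$ one at a time shows
that $\partial Q_0\equiv\sum_{i<j}\partial[c_{ij}]\pmod{\cL}$. The point
indexed by $ij$ covers $(i,[c_{ij}])$ and $(j,[c_{ij}])$. By
genericity, all other flags covered by $Q_0$ have distinct regular
directions. Thus $Q_0$ is a packing and
$\partial A(Q_0)-\partial Q_0\in\cL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}, assuming
Proposition~\ref{prop:descent}]
Let $D_0$ be the leave of $Q_0$, and put $Z=A(Q_0)$.
Lemma~\ref{lem:absorber} gives packings $Q_0^\pm$ for $D_0$. Take $H_0$
from Proposition~\ref{prop:descent} with $L=|Z|+k|Q_0^-|$.

There are finitely many sets of flags $D\in\cL$ whose directions have
norm at most $H_0$. Apply Lemma~\ref{lem:absorber} to each in turn,
obtaining $Q_D^\pm$. The number $M=\sum_Dk|Q_D^-|$ is known in advance.
We can therefore make the sets $A(Q_D^-)$ disjoint from one another and
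from $Z\cup A(Q_0^-)$, with all their norms at least $M^2$.

Proposition~\ref{prop:descent} extends $Q_0^-\cup\bigcup_DQ_D^-$ to a
regular packing $Q'$ whose leave is one of these sets $D$. Replace
$Q_D^-$ by $Q_D^+$ and $Q_0^-$ by $Q_0^+$, and add $Q_0$. The resulting
set $R$ satisfies
\[
    \partial R=(\partial Q'+D)+(\partial Q_0+D_0)
    =\partial\bigl(A(Q')\cup Z\bigr).
\]
So the theorem holds with $A=A(Q')\cup Z$.
\end{proof}

\section{Clearing a leave}\label{sec:clearing}

We describe a random extension that covers the entire leave of a
packing. It creates a new leave, whose distribution is under control
regardless of the old one. To keep track of size and divisibility
together, we work with real and $p$-adic coordinates.

Let $K_0$ be the product of the numbers $|\det(c_{ij},c_{lm})|$ over
pairs of distinct chords. Choose distinct odd primes not dividing
$K_0$, labelled
\[
    p(ij,lm)\quad(\{l,m\}\ne\{i,j\}),\qquad
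    p(ij,l,\epsilon)\quad(l\notin\{i,j\},\ \epsilon\in\{0,1\}),
\]
where $ij$ and $lm$ are unordered pairs. Let $S$ consist of these
primes, the prime $2$, and the primes dividing $K_0$. Let
$G\le\Q_{>0}^\times$ be generated by $S$, and put
\[
    \Lambda=\Z[1/p:p\in S],\qquad
    \Q_S=\prod_{p\in S}\Q_p,\qquad \Z_S=\prod_{p\in S}\Z_p,\qquad
    X=\R\times\Q_S.
\]
Embed $\Lambda$ diagonally in $X$, and give $[0,1]\times\Z_S$ Haar
measure one. Multiplication by $G$ preserves this measure. Write
$a=(a_\infty,a_S)$ and $\delta_Ha=(Ha_\infty,a_S)$. We use the Euclidean
norm $|a|_\infty$ and the maximum norms $|a|_p$.

A vector $a\in X^2$ is \emph{regular} if all its rows are units of $X$.
Its \emph{height} and \emph{cost} are
\[
    h(a)=\prod_v|a|_v,\qquad
    w(a)=1+\sum_{i<j}\sum_v
        \left|\log\frac{|x_{ij}(a)|_v}{|a|_v}\right|,
\]
where $v$ ranges over $S\cup\{\infty\}$. Both are $G$-invariant, and
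$w\circ\delta_H=w$. If $a\in\Lambda^2$, the norm of $[a]$ is at most
$h(a)$. On each compact subset of $X^2$,
\begin{equation}\label{eq:cost}
    w(a)\le O(1)+\sum_{i<j}\sum_v\log^+\frac1{|x_{ij}(a)|_v}.
\end{equation}
In particular, $w$ is locally square integrable. A \emph{window} is a
set $\{a\in K^{-1}\Z^2:|a|_\infty\le KH\}$, where $K\in G$ is a fixed
integer. By~\eqref{eq:cost}, the regular vectors of a window satisfy
\begin{equation}\label{eq:window}
    w(a)=O(\log H),\qquad \sum_aw(a)^2=O(H^2).
\end{equation}
The \emph{row classes} of $a$ are the pairs $(ij,Gx_{ij}(a))$. A window
contains $H^{o(1)}$ vectors of each $G$-orbit, and its rows take
$H^{o(1)}$ values in each class.

A \emph{state} is a finite set $Q\subseteq\Omega\times\Q_S^3$ such that
all vectors $\pi_ir$ with $r\in Q$ are regular and the pairs
$(i,G\pi_ir)$ are distinct. The orbits $G\pi_ir$ are its \emph{marks}.
We define flags and the leave as before, with marks in place of
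directions. The cost $w(D)$ of a leave is the sum of the costs of its
flags. A state is \emph{rational} if $Q\subseteq\Lambda^3$, each $r_0$
is nonzero, and distinct marks have distinct directions. A rational
state is a regular packing with the same leave.

Let $Q$ be a state whose leave $D$ has heights at most $H$. Represent
each flag of $D$ by the unique \emph{normalized} vector $a$ in its
mark: $a_S\in\Z_S^2$, $|a|_p=1$ for odd $p\in S$, and
$H\le|a|_\infty<2H$. By~\eqref{eq:rows}, the flags of $D$ in roles $i$
and $j$ have the same multiset of $ij$-row classes. For each $i<j$, fix
a pairing between them that preserves this class.

Fix a small constant $\eta>0$. Let $\ell=\{a\in X^2:x_{ij}(a)=x\}$,
where $x$ is a unit. An \emph{anchor} on $\ell$ is a pair
$(a,g)\in\ell\times G$ with $(ga)_S\in K_0^{-1}\Z_S^2$ and
$H\le|ga|_\infty<2H$. Two anchors $(a,g),(a',g')$ are \emph{adjacent}
if $|a-a'|_\infty\le\eta\max(|a|_\infty,|a'|_\infty)$ and $g/g'$ has
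numerator and denominator at most $2\max S$.

\begin{lemma}\label{lem:anchors}
If $(a,g)$ and $(a',g')$ are anchors on $\ell$ with $ga$ and $g'a'$
normalized, then they are joined by a sequence of $O(w(a)+w(a'))$
successively adjacent anchors.
\end{lemma}

\begin{proof}
Fix $e\in K_0^{-1}\Z^2$ with $x_{ij}(e)=1$. Starting from $(a,g)$,
replace $a_S$ by $x_Se$. This gives an anchor, since $(gx)_S\in\Z_S$.
While an odd $p\in S$ divides $gx$, divide $g$ by $p$ and multiply it
by the power of $2$ that restores the real norm condition. Finally,
move $a_\infty$ along its real line to the point nearest the origin, in
steps of relative length $\eta$ (the last may be shorter), doubling $g$
when necessary. Throughout, $(gx)_S\in\Z_S$, and there are $O(w(a))$
steps. At the end, $gx$ is a unit at each odd $p\in S$, so the last
anchor depends only on $\ell$ and $H$. The same procedure applies to
$(a',g')$.
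\end{proof}

We now define the \emph{clearing extension}. Write
$\langle i,a,\rho\rangle=(a+\rho c_i,\rho)$. This point has role-$i$
vector $a$ and role-$j$ vector $a+\rho c_{ij}$. A \emph{parameter} is
an independent uniform element of $[-\eta H,\eta H]\times\Z_S$.

For each $(i,a)\in D$, take a parameter $\rho$ and add the
\emph{initial point} $\langle i,a,\rho\rangle$. Suppose that $(i,a)$ is
paired with $(j,a')$, that their parameters are $\rho,\rho'$, and that
$x_{ij}(a')=gx_{ij}(a)$. Join $(a,1)$ to $(g^{-1}a',g)$ by anchors
$(a_s,g_s)$, $0\le s\le T$, as in Lemma~\ref{lem:anchors}, repeating an
anchor if needed so that $T\ge2$. The \emph{chain vectors} are
\[
    v_s=a_s+g_s^{-1}u_sc_{ij},
\]
where $u_0=\rho$, $u_T=-\rho'$, and the other $u_s$ are new parameters.
The two initial points cover $(j,Gv_0)$ and $(i,Gv_T)$. Add
\begin{itemize}[itemsep=2pt,topsep=4pt]
\item for each $s<T$, the \emph{link} $r$ determined by $\pi_ir=v_s$
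and $\pi_jr=v_{s+1}$;
\item for each $s\le T$ and $l\notin\{i,j\}$, the \emph{side point}
$\langle l,v_s,g_s^{-1}\rho_{s,l}\rangle$, with a new parameter
$\rho_{s,l}$.
\end{itemize}
Now every role of every old mark and every chain vector is covered
once. The other flags of the links and side points are the
\emph{outputs}. As formal sums,
\begin{equation}\label{eq:clearing}
    \sum_{r\text{ old or new}}\ \sum_i(i,G\pi_ir)
    =\sum_o\sum_i(i,o)+\sum_{\text{outputs }(l,a)}(l,Ga),
\end{equation}
where $o$ runs through the old marks and the orbits of the chain
vectors.

There are $O(w(D))$ new points. We represent an output with index $s$
by $g_s$ times its vector. The role-$l$ output of a link and the
role-$m$ output of a side point then have the respective forms
\begin{equation}\label{eq:outputs}
    a^*+u_sc_{lj}+\frac{g_s}{g_{s+1}}u_{s+1}c_{il},
    \qquad a^*+u_sc_{ij}+\rho_{s,l}c_{lm},
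\end{equation}
where $a^*$ is deterministic and $\delta_H^{-1}a^*$ lies in a fixed
compact set. In each case, the two coefficient vectors form one of
finitely many bases of $\Lambda^2$. Each output depends on two
parameters, and each parameter affects $O(1)$ outputs. For small
$\eta$, all new points have real part in $\Omega$, and all outputs have
real norm between $H/4$ and $4H$.

Thus $\delta_H^{-1}$ of an output is uniform on a \emph{tile}, the
product of a real parallelogram and a compact open coset. The tiles are
translates, by elements of a fixed compact set, of finitely many fixed
sets. None of these data depends on $Q$ or $H$.

\section{Fractional completion}\label{sec:fractional}

We next show that the expected outputs can be almost balanced by a
nonnegative measure on points. The dual obstruction would be a system
of test functions whose sum is zero at infinity and nonnegative
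elsewhere. We first treat systems whose sum is identically zero, and
then show that there are no others.

Let $E=L^1(X^2,w\,da)^k$. Its dual consists of the tuples
$f=(f_1,\ldots,f_k)$ with $|f_i|=O(w)$, under the pairing
$\langle f,\mu\rangle=\sum_i\int f_i\mu_i$. For such a tuple, put
\[
    F(r)=\sum_if_i(\pi_ir)\qquad(r\in\Omega\times\Q_S^3).
\]
Call $f$ a \emph{relation} if it is $G$-invariant and $F=0$ almost
everywhere. Composition with $\delta_H$ preserves relations.

The \emph{output density} $\mu\in E$ of a clearing extension has as its
$l$th component the sum of the uniform probability densities on the
tiles of the role-$l$ outputs. For $G$-invariant $f$,
\[
    \E\sum_{\text{outputs }(l,a)}f_l(a)=\langle f\circ\delta_H,\mu\rangle.
\]
Translation is continuous in $L^2$, and $w$ is locally square
integrable. Hence the tile densities form a relatively compact subset
of $E$, and so do their nonnegative combinations of bounded total mass.

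\begin{lemma}\label{lem:relations}
If $f$ is a relation and $\mu$ is an output density, then
$\langle f,\mu\rangle=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\E\sum_{\text{outputs}}f_l(a)=0$ for every
relation $f$. We smooth $f$ so that it can be evaluated
on~\eqref{eq:clearing}.

The vectors identified in~\eqref{eq:clearing} differ by factors from a
finite set $G_0\subseteq G$. Given $\varepsilon>0$, choose a random
$\omega\in X^3$ with absolutely continuous law, such that $\omega$ and
$g^{\pm1}\omega$ have total variation distance at most $\varepsilon$
for all $g\in G_0$. For example, multiply a uniform element of a large
box in $G\cong\Z^S$ by a uniform element of a small neighborhood of
zero. The support of $\omega$ can be made arbitrarily close to zero.

Put $\tilde f_i(a)=\E_\omega f_i(a+\pi_i\omega)$. Then
$\sum_i\tilde f_i(\pi_ir)=0$ for every old or new point $r$. The same
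holds for $r=(a,0)$, where $a$ is a chain vector or a fixed
representative of an old mark. Each row of each vector $a$
in~\eqref{eq:clearing} is either a fixed unit or has bounded density.
By~\eqref{eq:cost}, $\E\,w(a+y)$ is therefore bounded uniformly for $y$
near zero. Since $f$ is $G$-invariant,
\[
    \E\tilde f_i(ga)-\E\tilde f_i(a)
    =\E f_i(a+\pi_ig^{-1}\omega)-\E f_i(a+\pi_i\omega)=O(\varepsilon)
    \qquad(g\in G_0).
\]
So~\eqref{eq:clearing} gives
$\E\sum_{\text{outputs}}\tilde f_l(a)=O(\varepsilon)$, with a constant
independent of $\omega$. Let $\varepsilon$ and the support of $\omega$
shrink to zero. The outputs have bounded densities, and
$\tilde f_l\to f_l$ locally in $L^2$, so the claim follows.
\end{proof}

\begin{lemma}\label{lem:positive}
Suppose that $f\in E^*$ is $G$-invariant, and that $\sum_if_i=0$ and
$F\ge0$ almost everywhere. Then $f$ is a relation.
\end{lemma}

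\begin{proof}
We first show that $f$ approaches a relation at large real scales. For
$y\in\R^2$, put
\[
    \phi_i(y)=\int_{\Z_S^2}\bigl(f_i(y,a_S)+f_i(-y,a_S)\bigr)\,da_S.
\]
These functions are even and sum to zero, and $|\phi_i(y)|$ is bounded
by an integrable function of the direction of $y$. Let $z$ be uniform
on the circle $|z|=\varrho$, where $\varrho>\varrho_0$. The angle
between two chords of this circle through $c_i$ is the average of the
two arcs they cut off. Hence the direction of $z-c_i$ is uniform modulo
$\pi$, for every $i$. Consider
\[
    \int_{-T}^{T}\E_z\sum_i\phi_i\bigl(e^s(z-c_i)\bigr)\,ds.
\]
If each $z-c_i$ is replaced by its unit vector, this integral becomes
zero. The replacement only shifts the range of $s$ by $\log|z-c_i|$.
The integral is therefore bounded, uniformly in $T$ and locally
uniformly in $\varrho$.

Since $\pi_i$ maps Haar measure on $\Z_S^3$ to Haar measure on
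$\Z_S^2$, the integrand is the expectation of
$\sum_\pm\int_{\Z_S^3}F(\pm e^s(z,1),r_S)\,dr_S$. As $F\ge0$, it
follows that $F\circ\delta_H\to0$ locally in $L^1$ on
$(\Omega\setminus\{r_0=0\})\times\Z_S^3$ when $H\to\infty$. Choose a
sequence $H\to\infty$ along which $f\circ\delta_H$ has a weak-$*$ limit
$f^\infty$. This limit is $G$-invariant, and the $G$-multiples of
$\Z_S^3$ cover $\Q_S^3$, so $f^\infty$ is a relation.

For almost every $r$, the set $\{r\}$ is a state. Apply the clearing
extension to it at each sufficiently large $H$ in our sequence, and let
$\mu_{r,H}$ be the output density. The anchors in
Lemma~\ref{lem:anchors} depend measurably on $r$. If $r$ has an
absolutely continuous law, then so do the old mark vectors, and hence
the row of each chain. Given $r$, the parameters move the chain vectors
along their lines, and supply the remaining coordinates of the new
points. Thus every chain vector and new point has an absolutely
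continuous law, and the almost-everywhere hypotheses apply
to~\eqref{eq:clearing}. For almost every $r$, we obtain
\[
    0\le F(r)\le\langle f\circ\delta_H,\mu_{r,H}\rangle
    =\langle f\circ\delta_H-f^\infty,\mu_{r,H}\rangle,
\]
using Lemma~\ref{lem:relations} for the equality. For fixed $r$, the
number of outputs is bounded independently of $H$, so the densities
$\mu_{r,H}$ lie in a compact subset of $E$. Bounded weak-$*$
convergence is uniform on compact sets. The right side therefore tends
to zero, and $F(r)=0$.
\end{proof}

A \emph{step function} on $X^d$ is a finite linear combination of
indicators of products of a bounded real box and a compact open set. A
\emph{weight} is a nonnegative step function $\nu$ with compact support
in $\Omega\times\Q_S^3$. Define $\partial\nu\in E$ by
$(\partial\nu)_i(a)=\int_X\nu(\langle i,a,\rho\rangle)\,d\rho$, so that
$\langle f,\partial\nu\rangle=\int F\nu$. Let $E_0\subseteq E$ be
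spanned by the tuples $(\psi,\ldots,\psi)$ and by the tuples with a
single nonzero component $\psi-\psi\circ g$, where $\psi$ is a step
function and $g\in G$.

\begin{lemma}\label{lem:fractional}
Fix a weight $\nu_0$ and $\varepsilon>0$. There is a finite list of
pairs $(\nu,\chi)$, with $\nu\ge\nu_0$ a weight and $\chi\in E_0$, that
has the following property. If $\mu$ is the output density for a leave
of cost at most $m$, then some pair in the list satisfies
\[
    \|\mu/m+\partial\nu-\chi\|_E<\varepsilon.
\]
\end{lemma}

\begin{proof}
The closure $\cK$ of the set of all such $\mu/m+\partial\nu_0$ is
compact. By Lemma~\ref{lem:relations}, every relation vanishes on
$\cK$. Consider the convex cone of all $\partial\nu-\chi$, with $\nu$ a
weight and $\chi\in E_0$. A functional that is nonnegative on this cone
satisfies the hypotheses of Lemma~\ref{lem:positive}, so it is a
relation. By the Hahn--Banach theorem, the closure of the cone contains
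$-\cK$. Compactness gives the finite list.
\end{proof}

\section{Proof of the descent}\label{sec:descent}

It remains to prove Proposition~\ref{prop:descent}. We keep the set of
used directions sparse enough that collisions are negligible. We then
establish the two steps described in the introduction and iterate them.
Put $\gamma=1/(20k)$. Throughout this section, $H$ is sufficiently
large.

A set $U$ of directions is \emph{$H$-thin} if every line $x_{ij}=x$
with $x\ne0$ contains at most $H^{1-2\gamma}$ integer vectors of length
at most $H\log H$ whose directions lie in $U$. An \emph{$H$-batch} is a
set of directions of norm at least $H^{1-\gamma}$ such that, for each
$ij$ and $x$, at most $H^{1-3\gamma}$ of them have a primitive vector
with $x_{ij}=x$. We call $H$ the \emph{scale} of the batch.

\begin{lemma}\label{lem:batch}
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item Take regular vectors in a window, at most $H^{1-5\gamma}\log^3H$
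in each row class, whose directions have norm at least $H^{1-\gamma}$.
Their directions form an $H$-batch.
\item Suppose that $U_0$ has at most $L+\sqrt Y$ members of norm at
most $Y$, for every $Y$. Let $U$ be the union of $U_0$ and a family of
batches, at most $C_0$ of which have scale in any one dyadic interval.
Then $U$ is $H$-thin once $H$ is large in terms of $L$ and $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), each vector is a primitive integer vector times one of
$O(H^\gamma)$ scalars. A prescribed row of the primitive vector
therefore allows only $O(H^\gamma)$ row classes.

For (ii), an integer vector with $x_{ij}=x$ is a primitive vector times
a divisor of $x$, and $x=O(H\log H)$ has $H^{o(1)}$ divisors. A batch of
scale $H'$ thus contributes at most $H^{o(1)}(H')^{1-3\gamma}$ vectors.
It contributes none unless $(H')^{1-\gamma}\le H\log H$. The total is at
most
\[
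    L+\sqrt{H\log H}+H^{(1-3\gamma)/(1-\gamma)+o(1)}\le H^{1-2\gamma}.
    \qedhere
\]
\end{proof}

Fix the forbidden set $Z$, and let $m$ be within a constant factor of
$H^{2-10\gamma}$. An \emph{$(H,m)$-state} is a rational state $Q$ such
that $U=A(Q)\cup Z$ is $H$-thin, and whose leave has heights at most
$H$, cost at most $m$, and at most $H^{1-5\gamma}\log H$ flags in each
row class. An extension of $Q$ is \emph{proper} if it is a rational
state, its new directions avoid $U$ and form an $H$-batch, and its
leave has $O(H^{1-5\gamma})$ flags in each row class.

In the \emph{discrete} clearing extension, we allow only the parameter
values that put the chain vectors in $\Lambda^2$ and the new points in
$\Lambda^3$. Each parameter then ranges independently over
$2\eta H+O(1)$ consecutive elements of a translate of $\Z$. If the
parameters are uniform, then by~\eqref{eq:outputs} each output is
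uniform on the vectors $a\in\Lambda^2$ with $\delta_H^{-1}a$ in its
tile. The outputs and the vectors $g_sv_s$ lie in a window; we call
them the \emph{new vectors}.

\begin{lemma}\label{lem:repair}
Let $Q$ be an $(H,m)$-state. Sample the discrete parameters
independently and uniformly, possibly within prescribed residue classes
modulo a fixed integer. We can alter the parameters, each with
probability $O(H^{-\gamma/2})$, so that the clearing extension is
proper and its new vectors satisfy the hypotheses of
Lemma~\ref{lem:batch}(i), with $O(H^{1-5\gamma}\log^2H)$ in each row
class.
\end{lemma}

\begin{proof}
Process first the parameters of the initial points, then the remaining
chain parameters, and then those of the side points. At each step,
$O(1)$ new vectors become determined. By~\eqref{eq:outputs}, as the
current parameter varies, these vectors move parallel to distinct
chords. Each has one \emph{fixed} row, and its other rows are
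\emph{varying}. The fixed row of a chain vector is in a row class of
the old leave. The fixed row of an output is in the class of a varying
row of an earlier chain vector, and each such row is inherited by
$O(1)$ outputs.

Call a class \emph{full} once it has occurred $H^{1-5\gamma}$ times as
a varying row. Forbid a parameter value if
\begin{enumerate}[label=(\alph*),itemsep=2pt,topsep=4pt]
\item a varying row is zero or lies in a full class;
\item a newly determined direction has norm less than $H^{1-\gamma}$;
\item such a direction lies in $U$ or was determined earlier;
\item two newly determined directions coincide.
\end{enumerate}
Suppose that all earlier values were permitted. Then all fixed rows are
nonzero, and each class contains $O(H^{1-5\gamma})$ outputs. The chains
have length $O(\log H)$ by~\eqref{eq:window}, so each class contains
$O(H^{1-5\gamma}\log^2H)$ chain vectors. By Lemma~\ref{lem:batch}, the
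directions determined so far form an $H$-batch, which is $H$-thin.

There are $O(m/H^{1-5\gamma})=O(H^{1-5\gamma})$ full classes, so (a)
forbids at most $H^{1-5\gamma+o(1)}$ values. For (b), clear the bounded
denominator. The vector is then a primitive vector times one of the
$H^{o(1)}$ divisors of its fixed row, and each divisor allows
$O(H^{1-\gamma})$ short primitive vectors. By thinness, (c) forbids
$O(H^{1-2\gamma})$ values. The determinant of two vectors moving in
nonparallel directions is a nonzero quadratic polynomial, so (d)
forbids $O(1)$ values.

Thus the forbidden proportion is $O(H^{-\gamma/2})$. Keep the sampled
value if it is permitted, and otherwise replace it by any permitted
value. The resulting leave involves only the marks of the outputs, so
the extension is proper.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $C$ such that, for every fixed integer $N\ge1$ and
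all sufficiently large $H$, an $(H,m)$-state has a proper extension
whose leave has heights at most $C2^{-N}H$ and cost at most $CNm$.
\end{lemma}

\begin{proof}
On every chain belonging to the pair $ij$, impose the following
conditions:
\begin{align*}
    p^N&\mid x_{lm}(g_sv_s)
        &&\text{for }p=p(ij,lm),\ \{l,m\}\ne\{i,j\};\\
    p^N&\mid x_{ij}(g_sv_s+\rho_{s,l}c_{lm})
        &&\text{for }p=p(ij,lm),\ l\notin\{i,j\},\ m\ne l;\\
    p^N&\mid x_{il}(g_sv_s),\ x_{jl}(g_{s+1}v_{s+1})
        &&\text{for }p=p(ij,l,s\bmod2),\ l\notin\{i,j\},\ s<T.
\end{align*}
(In this display, $m$ is an index.) Each expression is a $p$-integral
affine function of one parameter, whose slope is a unit because
$p\nmid K_0$. No parameter receives two conditions at the same prime.
Indeed, consecutive links have different parities, and chains that
share an initial parameter belong to different pairs $ij$. By the
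Chinese remainder theorem, the conditions confine each parameter to a
residue class modulo an integer bounded in terms of $N$.

The first two conditions make two independent rows of each side output
divisible by $p^N$, for one of our primes $p$. The role-$l$ vector of a
link has the $il$-row of $v_s$ and the $jl$-row of $v_{s+1}$. The third
condition therefore makes two independent rows of that output divisible
by $p^{N-O(1)}$. Thus every output $a$ has $|a|_p=O(p^{-N})$ for some
$p\in S$, and hence has height $O(2^{-N}H)$.

Apply Lemma~\ref{lem:repair} within these residue classes. Each row of
a sampled output is a nonconstant affine function of a parameter, with
slope in a fixed finite set. Ignoring outcomes in which it vanishes,
the expectation of its positive $p$-adic valuation is $O(N)$, and that
of $\log^+(H/|x|_\infty)$, where $x$ is the row, is $O(1)$.
By~\eqref{eq:cost}, the unaltered outputs have expected total cost
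$O(Nm)$. By~\eqref{eq:window}, the altered outputs contribute $o(m)$.
Some outcome therefore has the required cost.
\end{proof}

For the second step we use the following fractional form of the
Frankl--R\"odl--Pippenger theorem.

\begin{lemma}[{Kahn~\cite{Kahn}}]\label{lem:kahn}
For every $k$ and $\varepsilon>0$ there is $\delta>0$ with the
following property. Suppose that a $k$-uniform hypergraph has
nonnegative edge weights, summing to at most $1$ at each vertex and to
at most $\delta$ at each pair of distinct vertices. Then it has a
matching whose size is at least $1-\varepsilon$ times the total weight.
\end{lemma}

\begin{lemma}\label{lem:halve}
There is a constant $\Gamma\ge1$, depending only on the centers and
$S$, such that for all sufficiently large $H$ an $(H,m)$-state has a
proper extension whose leave has heights at most $\Gamma H$ and cost at
most $m/2$.
\end{lemma}

\begin{proof}
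Sample the discrete clearing extension with independent uniform
parameters, postponing the alterations. For a regular orbit
$o\subseteq\Lambda^2$, let $\mu_i(o)$ be the expected number of role-$i$
outputs in $o$.

\medskip\noindent\emph{Discrete weights.}
Choose a weight $\nu_0$ that exceeds a large constant at all
$\langle i,a,\rho\rangle$ with $a$ in a tile and
$\rho\in[-\eta,\eta]\times\Z_S$. Take $(\nu,\chi)$ from
Lemma~\ref{lem:fractional} with $\varepsilon=1/(10k)$. For
$r\in\Lambda^3$ and regular orbits $o$, put
\[
    \nu^H(r)=mH^{-3}\nu(\delta_H^{-1}r),\qquad
    \nu_i(o)=\sum_{r:\,\pi_ir\in o}\nu^H(r),\qquad
    \alpha(o)=\max_i\bigl(\mu_i(o)+\nu_i(o)\bigr).
\]
Since $\nu$ comes from a finite list, the orbits with $\alpha(o)>0$
meet a fixed window. They have height at most $\Gamma H$ for a constant
$\Gamma$, and $\alpha(o)\le mH^{-2+o(1)}<1$. The choice of $\nu_0$
ensures that $\alpha\ge\sum_i\mu_i$.

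The components of $\mu/m+\partial\nu-\chi$ are uniformly bounded, have
support in a fixed compact set, and are invariant under a fixed open
subgroup of $\Q_S^2$. Their mean oscillation on real squares of side
$O(1/H)$ is $O(1/H)$. Their weighted norms are therefore approximated
uniformly by Riemann sums over the regular points of
$\delta_H^{-1}\Lambda^2$; the region where $w$ is large is negligible
by~\eqref{eq:window} and Cauchy--Schwarz. The integrals defining
$\partial\nu$ are likewise approximated by sums, with error $O(1/H)$.
On summing over orbits, the terms $\psi-\psi\circ g$ of $\chi$ vanish,
and its other terms do not depend on the role. Consequently,
\begin{equation}\label{eq:slack}
    \sum_i\sum_ow(o)\bigl(\alpha(o)-\mu_i(o)-\nu_i(o)\bigr)
    \le2k\varepsilon m+o(m)=m/5+o(m).
\end{equation}

\medskip\noindent\emph{A random hypergraph.}
Independently select each regular orbit $o$ as an \emph{extra} with
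probability $\alpha(o)-\sum_i\mu_i(o)$. The outputs and the potential
extras are the \emph{sources}. A selected extra offers all $k$ flags of
its orbit. A regular output offers the $k-1$ flags of its orbit other
than itself. Declare an offered flag $(i,o)$ \emph{active},
independently, with probability $\nu_i(o)/(\alpha(o)-\mu_i(o))$. The
expected number of active copies of $(i,o)$ is $\nu_i(o)$. The expected
cost of the inactive offers is the left side of~\eqref{eq:slack}.

Call two sources \emph{dependent} if they are equal or share a
parameter. Each source is dependent on $O(1)$ others. The vertices of
our hypergraph are the active flags, labelled by their sources. Call
$r\in\Lambda^3$ \emph{usable} if $\nu^H(r)>0$, $r_0\ne0$, and each
$\pi_ir$ is regular with $\nu_i(G\pi_ir)\ge mH^{-2}/\log H$. The other
points have total $\nu^H$-weight $o(m)$. For each usable $r$ and each
choice of active copies of its $k$ flags, no two from dependent
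sources, form an edge of weight
\[
    \frac{\nu^H(r)}{\prod_i\nu_i(G\pi_ir)}
    \le H^{-1+10\gamma(k-1)+o(1)}\le H^{-1/2}.
\]
Parallel edges may be merged. An output lies in a given orbit with
probability at most $H^{-2+o(1)}$, so dependent choices account for an
$o(1)$ proportion of the expectation for each $r$. Writing
$W=\sum_r\nu^H(r)=O(m)$, we see that the expected total edge weight is
$W-o(m)$. The expected number of vertices is at most $kW$.

The sources split into $O(1)$ independent families. By Chernoff's
inequality, no orbit is offered by more than $\log^2H$ sources, except
with probability smaller than every power of $1/H$. We neglect this
event. Two flags in different roles lie on $H^{o(1)}$ usable points,
since $\pi_ir$ and $\pi_jr$ determine $r$. Hence the weight at any pair
of vertices is at most $H^{-1/2+o(1)}$.

Condition on the source of a vertex $v$, and let $d(v)$ be the weight
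at $v$. The definition of the edge weights gives $\E\,d(v)\le1$. Two
potential edges through $v$ are independent unless two of their other
sources are dependent. For any one edge that is present, the edges
dependent on it have total weight at most $H^{-1/2+o(1)}$, by the bound
at pairs. Thus $\operatorname{Var}d(v)=o(1)$, and
$\E\sum_v(d(v)-1)_+=o(m)$.

We can therefore reduce the weights so that $d(v)\le1$ everywhere, with
expected loss $o(m)$. By Lemma~\ref{lem:kahn}, there is a matching that
leaves $o(m)$ vertices unmatched in expectation. By~\eqref{eq:window},
the expected sum of $w^2$ over all vertices is $O(m)$. So
Cauchy--Schwarz shows that the unmatched vertices have expected cost
$o(m)$.

\medskip\noindent\emph{Removing collisions.}
Now alter the parameters by Lemma~\ref{lem:repair}, without looking at
the extras. Discard an extra if its direction has norm less than
$H^{1-\gamma}$, lies in $U$, is used by the altered clearing extension,
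or is the direction of another extra. The first three conditions
concern $O(H^{2-\gamma})$ vectors of the window, by counting multiples
and by thinness. A direction of norm at least $H^{1-\gamma}$ has
$O(H^\gamma)$ representatives in the window. The expected number of
discarded extras is therefore at most $mH^{-\gamma+o(1)}$.

Delete the matching edges that involve an altered output or a discarded
extra. Add the points of the remaining edges to the altered clearing
extension. The result is a rational state. By~\eqref{eq:window}, the
alterations and deletions add $o(m)$ to the expected cost of its leave,
which is thus at most $m/5+o(m)$. With probability at least $1/2$, this
cost is at most $m/2$. Each row class contains at most
$H^{1-10\gamma+o(1)}$ extras in expectation, so with probability
$1-o(1)$ none contains more than $H^{1-5\gamma}$. When both events
occur, Lemma~\ref{lem:batch}(i) shows that the extension is proper.
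\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Take $C$ and $\Gamma$ from Lemmas~\ref{lem:lower} and~\ref{lem:halve}.
Choose $N$ so large that
\[
    \Gamma^JC2^{-N}\le\tfrac12,\qquad\text{where }
    J=\lceil\log_2(4CN)\rceil.
\]
This is possible because $\Gamma^J$ grows only polynomially in $N$.

Represent the points of $Q$ by integer vectors. As $|A(Q)|=k|Q|$, they
form a rational state. For all sufficiently large $H$, it is an
$(H,H^{2-10\gamma})$-state.

Given an $(H,H^{2-10\gamma})$-state, apply Lemma~\ref{lem:lower} once
and then Lemma~\ref{lem:halve} $J$ times. The resulting leave has
heights at most $H/2$ and cost at most
\[
    2^{-J}CNH^{2-10\gamma}\le\tfrac14H^{2-10\gamma}
    \le(H/2)^{2-10\gamma}.
\]
Repeat with $H/2$ in place of $H$. We check that the hypotheses of the
lemmas persist. Within a round, all scales and cost bounds are within
fixed factors of $H$ and $H^{2-10\gamma}$. Each extension is proper, so
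the bound on row classes holds at the next step. The used and forbidden
directions consist of the original set $A(Q)\cup Z$ and of batches,
boundedly many in each dyadic interval of scales.
Lemma~\ref{lem:batch}(ii) therefore supplies thinness.

All these statements hold as long as $H$ exceeds a threshold $H_0$ that
depends only on $L$ and the fixed centers. We thus reach a rational
state that avoids $Z$ and whose leave has heights, and hence norms, at
most $H_0$.
\end{proof}

\end{document}
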